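\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\swor}{\textsc{Stochastic SWOR}}
\newcommand{\loadgreedy}{\textsc{Load-Regularized Greedy}}

\title{Sampling Without Replacement Is $0.79$-Competitive\\
for Online Stochastic Matching, but Not Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic sampling without replacement is a simple algorithm for Online Stochastic Matching. It solves the Natural LP once, and matches each online vertex to an unmatched neighbor drawn in proportion to the LP solution. Huang, Lee, Lu, and Shu (2024) proved that it is $0.707$-competitive. The optimal ratio for the problem has since been shown to be $1-e^{1-e}\approx 0.8206$, using algorithms that keep recomputing their fractional matching.

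This paper shows that sampling without replacement comes within $0.031$ of the optimum: its competitive ratio is at least $1-\frac49e^{-3/4}>0.79$. The main new ingredient is an exchange argument that controls the other offline vertices when we condition on one of them being unmatched. We also prove that the gap cannot be closed entirely. There is an instance on which every choice of fixed sampling weights falls short of $1-e^{1-e}$. Finally, we give a deterministic greedy algorithm that solves no LP or flow problem and is $(1-e^{1-e}-\varepsilon)$-competitive in polynomial time, improving the $0.707$ ratio of Regularized Greedy.
\end{abstract}

\section{Introduction}

An online platform often has to assign a request before it sees the next one. Karp, Vazirani, and Vazirani~\cite{KVV} modeled this task as a bipartite matching problem in which one side arrives online, and showed that $1-\frac1e$ is the best competitive ratio against an adversary. Feldman, Mehta, Mirrokni, and Muthukrishnan~\cite{FMMM} showed that one can do better when the online vertices come from a known distribution. This is the Online Stochastic Matching problem.

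The traditional approach to the problem computes one fractional matching in advance and rounds it online. For general arrival rates, increasingly careful rounding rules~\cite{MOS,JL,HS} led to the $0.716$-competitive \textsc{Poisson OCS} of Huang, Shu, and Yan~\cite{HSY}. Huang, Lee, Lu, and Shu~\cite{HLLS} studied a plainer rule, sampling without replacement (SWOR), which picks among the unmatched neighbors in proportion to the fractional matching. They called the algorithm \swor{} and proved that it is $0.707$-competitive, as is a deterministic version named \textsc{Regularized Greedy}. The two algorithms were the best performers in their experiments.

Recently, D\"utting, Feldman, and Molina~\cite{DFM} determined the optimal ratio to be
\[
\Gamma^*=1-e^{1-e}\approx0.8206~,
\]
matching the upper bound of Chierichetti, Giacchini, Panconesi, and Vattani~\cite{CGPV}. The known optimal algorithms~\cite{DFM,Xu,AA} depart from the traditional approach, in that they update the fractional matching as they run. For example, the algorithm of Xu~\cite{Xu} computes a new balanced flow after every match. This raises two questions. How much of the gap between $0.707$ and $\Gamma^*$ is due to the analysis of \swor{}? Could it even be optimal, given the right fractional matching?

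\subsection{Our Contributions}

We show that most of the gap is due to the analysis, but not all of it. Table~\ref{tab:results} lists the results. Like those of~\cite{HLLS}, they concern Poisson arrivals with arbitrary rates.

\begin{table}[ht]
\centering
\caption{Competitive ratios. Here $\eta>0$ is an absolute constant and $\varepsilon>0$ is arbitrary.}
\label{tab:results}
\medskip
\begin{tabular}{lll}
\toprule
& Previous & This paper\\
\midrule
\swor{}, lower bound & $0.707$ \cite{HLLS} & $1-\frac49e^{-3/4}>0.79$ (Theorem~\ref{thm:swor})\\
SWOR with any weights, upper bound & $\Gamma^*$ \cite{CGPV} & $\Gamma^*-\eta$ (Theorem~\ref{thm:hard})\\
Greedy with a regularization term & $0.707$ \cite{HLLS} & $\Gamma^*-\varepsilon$ (Theorem~\ref{thm:greedy})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Improved Analysis of Stochastic SWOR.}
Our main result is that \swor{} is $0.79$-competitive with any optimal solution of the Natural LP. To our knowledge, the best previous ratio for rounding a single precomputed fractional matching, by any rule, was $0.716$.

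We work in the representation of~\cite{DFM}. Each offline vertex has an exponentially distributed capacity, the online types pour fluid into their neighbors, and a vertex is matched once it is full. The duality theorem of~\cite{DFM} implies that a greedy algorithm matches quickly if its \emph{unmatched} vertices hold a lot of fluid. Under SWOR, an unmatched vertex $j$ gains extra fluid when its competitors get matched. The difficulty is that conditioning on $j$ being unmatched makes the competitors less likely to be matched. We bound this effect by observing that $j$ stays unmatched when capacity is moved from a competitor to $j$, and that such a move preserves the probability density. Consequently, the conditioning can have a large effect only if $j$ holds a lot of extra fluid anyway.

\paragraph{Fixed Weights Are Not Optimal.}
We construct an instance on which SWOR misses $\Gamma^*$ for every choice of weights, including weights tailored to the instance that are not a fractional matching. The margin is very small. The point of the result is that no better LP and no better analysis can make SWOR optimal.

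\paragraph{A Near-Optimal Deterministic Algorithm.}
\textsc{Regularized Greedy} picks the unmatched neighbor that minimizes an LP-based regularization term. We show that using the neighbor's amount of fluid as the regularization term gives ratio $\Gamma^*-\varepsilon$. The analysis is a short application of the potential function of~\cite{DFM,Xu}. What it adds is that neither random bits nor flow computations are needed.

\subsection{Other Related Work}

Borodin, Karavasilis, and Pankratov~\cite{BKP} observed experimentally that algorithms for this problem improve considerably when they are made greedy. Remark~\ref{rem:suggested} gives a worst-case counterpart. Analyzing the whole matching through a differential inequality goes back to~\cite{HSY}. Exponential thresholds, and the idea of balancing the loads accumulated against them, appear in the work of Mehta and Panigrahi~\cite{MP} on stochastic rewards. Afshinmehr and Ashuri~\cite{AA} extended the ratio $\Gamma^*$ to edge weights with free disposal, and Xu~\cite{Xu} exceeded it for integral arrival rates. Sampling without replacement has also been studied under adversarial arrivals~\cite{Gao,HLLS}, a setting that we do not address.

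\section{Preliminaries}

\subsection{Online Stochastic Matching}

An instance consists of a finite bipartite type graph $(I,J,E)$ and rates $\lambda_i>0$. We write $J_i$ for the offline neighbors of type $i\in I$, and $I_j$ for the types adjacent to $j\in J$. Vertices of type $i$ arrive during $[0,1]$ by an independent Poisson process of rate $\lambda_i$. The algorithm knows the instance, and must irrevocably match or discard each vertex on arrival. Let $A(t)$ be the \emph{expected} size of its matching at time $t$, and let $\opt$ be the expected size of a maximum matching of the realized graph. The algorithm is $\Gamma$-competitive if $A(1)\ge\Gamma\cdot\opt$ on every instance. We write $U(t)$ for the set of unmatched offline vertices, and
\[
\Lambda(S)=\sum_{i:\,J_i\cap S\neq\emptyset}\lambda_i\qquad(S\subseteq J)~.
\]

\paragraph{Natural Linear Program.}
The Natural LP of Huang and Shu~\cite{HS} maximizes $X=\sum_{(i,j)\in E}x_{ij}$ over $x\ge0$ subject to
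\[
\sum_{j\in J_i}x_{ij}\le\lambda_i\quad(i\in I)~,\qquad
\sum_{i\in T}x_{ij}\le1-e^{-\sum_{i\in T}\lambda_i}\quad(j\in J,\ T\subseteq I_j)~.
\]
It is solvable in polynomial time. The edge marginals of an offline optimum are feasible, so its value is at least $\opt$. We let $x_j=\sum_ix_{ij}\le1$ and $\rho_{ij}=x_{ij}/\lambda_i$, with $x_{ij}=0$ for non-edges.

\begin{lemma}[Converse Jensen Inequality~\cite{HS}]
\label{lem:jensen}
If $x$ is feasible and $f:[0,1]\to[0,\infty)$ is convex with $f(0)=0$, then every $j\in J$ satisfies
$\sum_i\lambda_if(\rho_{ij})\le\int_0^1 \frac{f(\rho)}{\rho}\,d\rho$.
\end{lemma}

\subsection{Exponential Capacities}
\label{sec:fluid}

The material in this subsection is due to D\"utting, Feldman, and Molina~\cite{DFM}. The \emph{match rate} $r_j(t)$ of an offline vertex $j$ is the sum over $i$ of $\lambda_i$ times the probability that a type-$i$ vertex arriving in the current state would be matched to $j$. It is zero once $j$ is matched. The \emph{load} of $j$ is $y_j(t)=\int_0^tr_j(s)\,ds$. For our algorithms, the rates are piecewise constant and are determined by $U(t)$ and the loads.

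Given capacities $Z\in(0,\infty]^J$, consider the deterministic process in which the loads grow at these rates and $j$ leaves $U(t)$ as soon as $y_j(t)=Z_j$. If the $Z_j$ are independent exponential variables of mean one, then by memorylessness each $j\in U(t)$ leaves at rate $r_j(t)$. The process therefore has the same law as the algorithm's, and we identify the two.

Let $H_j(t)$ be the load of $j$ at time $t$ when $Z_j$ is replaced by $\infty$. It depends only on the other capacities $Z_{-j}$. We have $j\in U(t)$ if and only if $Z_j>H_j(t)$, and in this case the two runs agree up to time $t$. Hence:
\begin{equation}
\label{eqn:memoryless}
\text{given $Z_{-j}$ and $j\in U(t)$, the difference $Z_j-y_j(t)$ is exponential with mean one.}
\end{equation}

\begin{lemma}[Poisson--Exponential Duality~\cite{DFM}]
\label{lem:duality}
$\displaystyle |J|-\opt=\E\max_{S\subseteq J}\Big(\sum_{j\in S}Z_j-\Lambda(S)\Big)$.
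\end{lemma}

Appendix~\ref{app:duality} gives a short proof, to keep the paper self-contained. Combining the lemma with Eqn.~\eqref{eqn:memoryless} gives the following.

\begin{corollary}
\label{cor:test}
If $S\subseteq U(t)$ is determined by the run up to time $t$, then
\[
\E\,\Lambda(S)\ge\E\sum_{j\in S}\big(1+y_j(t)\big)-\big(|J|-\opt\big)~.
\]
\end{corollary}

\section{Stochastic Sampling Without Replacement}

This section proves the main theorem, and then presents the deterministic algorithm.

\begin{tcolorbox}
\textbf{Stochastic SWOR}~\cite{HLLS}\\[1ex]
\emph{Input:} an instance and a feasible solution $x$ of the Natural LP.\\[1ex]
\emph{On an arrival of type $i$ that has an unmatched neighbor:} draw $j\in J_i\cap U(t)$ with probability proportional to $x_{ij}$ (uniformly if these weights are all zero), and match the arrival to $j$.
\end{tcolorbox}

\begin{theorem}
\label{thm:swor}
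For every feasible $x$, \swor{} satisfies
\[
A(1)\ge\Big(1-\frac49e^{-3/4}\Big)\min\{X,\opt\}~.
\]
In particular, with any optimal solution of the Natural LP it is $0.79$-competitive.
\end{theorem}

\begin{remark}
The definition in~\cite{HLLS} does not specify what happens when all available weights are zero. Our proof uses that the arrival is still matched. It also uses that the benchmark is $\opt$, whereas the $0.707$ bound holds even against the LP value. There are two ways to avoid the all-zero case. First, mixing an $\varepsilon$ fraction of a positive feasible solution into $x$ eliminates it, at the cost of a factor $1-\varepsilon$. Second, suppose that $x$ is the vector of marginals of an offline optimum, which is what the main experiment of~\cite{HLLS} estimates. Deleting the edges of weight zero then preserves $\opt$, so the theorem holds even if such arrivals are discarded.
\end{remark}

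\subsection{Loads of Unmatched Vertices}

The match rate of $j\in U$ under \swor{} is a function $r_j(U)$ of the unmatched set $U$. Let $\rho_i(U)=\sum_{k\in U}\rho_{ik}\le1$. Three properties follow directly from the definition.
\begin{enumerate}[label=(\Alph*)]
\item \label{p:greedy} $\sum_{j\in U}r_j(U)=\Lambda(U)$.
\item \label{p:monotone} $r_j(U')\ge r_j(U)$ whenever $j\in U'\subseteq U$.
\item \label{p:rate} $r_j(U)\ge\sum_{i:\,x_{ij}>0}x_{ij}/\rho_i(U)\ge x_j$ for $j\in U$.
\end{enumerate}

By Property~\ref{p:greedy} and Corollary~\ref{cor:test} with $S=U(t)$,
\begin{equation}
\label{eqn:progress}
A'(t)=\E\,\Lambda(U(t))\ge\opt-A(t)+\E\sum_{j\in U(t)}y_j(t)~.
\end{equation}
Our main lemma bounds the last term. We prove it in Section~\ref{sec:main-lemma}.

\begin{lemma}
\label{lem:main}
Let $\theta(t)=t+\frac{t^2}{4+2t}$. For all $0\le t\le1$,
\[
\E\sum_{j\in U(t)}y_j(t)\ge\theta(t)\big(X-A(t)\big)~.
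\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:swor}}

Let $M=\min\{X,\opt\}$. Eqn.~\eqref{eqn:progress} and Lemma~\ref{lem:main} give $A'(t)\ge(1+\theta(t))(M-A(t))$. Since $A(0)=0$,
\[
M-A(1)\le M\exp\Big(-\int_0^1\big(1+\theta(t)\big)\,dt\Big)
=M\exp\Big(-\frac34-2\ln\frac32\Big)=\frac49e^{-3/4}M~.
\]
Finally, $\frac49e^{-3/4}=0.20994\ldots<0.21$. \qed

\begin{remark}
\label{rem:suggested}
The bound $r_j\ge x_j$ alone yields Lemma~\ref{lem:main} with $t$ in place of $\theta(t)$, because $x_j\le1$. So \textsc{Suggested Matching}~\cite{FMMM} already has ratio $1-e^{-3/2}>0.776$ if it falls back on, say, the first unmatched neighbor whenever its suggestion is missing or taken.
\end{remark}

\subsection{Load-Regularized Greedy}

An algorithm can compute its own loads, since it knows the arrival rates and its own decision rule. Like \textsc{Regularized Greedy}, the following algorithm uses the arrival times.

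\begin{tcolorbox}
\textbf{Load-Regularized Greedy}\\[1ex]
\emph{Input:} an instance and a step size $\varepsilon>0$.\\[1ex]
\emph{State:} loads $y_j$, initially zero. Load $y_j$ grows at the total arrival rate of the types that would currently be matched to $j$.\\[1ex]
\emph{On an arrival:} choose the unmatched neighbor with the smallest $\hat y_j=\varepsilon\lfloor y_j/\varepsilon\rfloor$, breaking ties by a fixed order.
\end{tcolorbox}

The rates change only when a vertex is matched or some $\hat y_j$ increases. This happens at most $|J|+\Lambda(J)/\varepsilon$ times, and each update takes $O(|E|)$ arithmetic operations.

\begin{theorem}
\label{thm:greedy}
The deterministic algorithm \loadgreedy{} is $\frac{\Gamma^*}{1+2\varepsilon}$-competitive.
\end{theorem}

\begin{proof}
Following~\cite{DFM,Xu}, let
\[
q(t,y)=1-e^{-(1+y)(e^{1-t}-1)}~,\qquad w(t,y)=e^{1-t}\big(1-q(t,y)\big)~,\qquad
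\Phi(t)=\E\sum_{j\in U(t)}q(t,y_j)~.
\]
Then $\Phi(0)=\Gamma^*|J|$ and $\Phi(1)=0$. Further, $\partial_tq=-(1+y)w$ and $1-q+\partial_yq=w$. The function $w$ lies in $[0,1]$, and is non-increasing and $2$-Lipschitz in $y$. Thus, for almost every $t$,
\[
A'(t)+\Phi'(t)=\E\sum_{j\in U(t)}w(t,y_j)(r_j-1-y_j)
\ge\E\sum_{j\in U(t)}w(t,\hat y_j)(r_j-1-y_j)-2\varepsilon A'(t)~.
\]
For $0\le z\le w(t,0)$, let $S_z=\{j\in U(t):w(t,\hat y_j)>z\}$. The algorithm prefers every vertex of $S_z$ to every other unmatched vertex, so $\sum_{j\in S_z}r_j=\Lambda(S_z)$. Apply Corollary~\ref{cor:test} to $S_z$ and integrate over $z$. This shows that the last expectation is at least $-w(t,0)(|J|-\opt)$. Since $\int_0^1w(t,0)\,dt=q(0,0)=\Gamma^*$, integrating over $t$ gives $(1+2\varepsilon)A(1)\ge\Gamma^*\cdot\opt$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}
\label{sec:main-lemma}

We return to \swor{}. The first step is deterministic. It is a fluid analogue of the familiar fact that deleting one offline vertex changes the output of \textsc{Ranking}~\cite{KVV} along a single alternating path.

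\begin{lemma}
\label{lem:lipschitz}
Fix capacities in $(0,\infty]^J$. Lowering one finite capacity $Z_k$ by $\delta\in(0,Z_k)$ increases $y_j(t)$ by at most $\delta$, for every $j\ne k$ and every $t$.
\end{lemma}

\begin{proof}
Use primes for the run with the lower capacity. We claim that $U'(s)\subseteq U(s)$ for all $s$. Otherwise, at the first time $\tau$ when this fails, some vertex $\ell\in U'(\tau)$ leaves $U$. Property~\ref{p:monotone}, applied before time $\tau$, gives $y'_\ell(\tau)\ge y_\ell(\tau)=Z_\ell\ge Z'_\ell$. This contradicts $\ell\in U'(\tau)$.

By the claim and Property~\ref{p:monotone}, every $\ell\in U'(t)$ has $y'_\ell(t)\ge y_\ell(t)$. Every other $\ell$ has $y'_\ell(t)=Z'_\ell$. Hence $y'_\ell(t)\ge y_\ell(t)$ for all $\ell\ne k$, and $y'_k(t)\ge y_k(t)-\delta$. On the other hand, Property~\ref{p:greedy} gives
\[
\sum_\ell y'_\ell(t)=\int_0^t\Lambda(U'(s))\,ds\le\int_0^t\Lambda(U(s))\,ds=\sum_\ell y_\ell(t)~.
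\]
So the vertices other than $k$ gain at most $\delta$ in total, and none of them loses.
\end{proof}

\paragraph{Conditioning on an Unmatched Vertex.}
Fix $t\in[0,1]$ and $j\in J$. Write $\Pr_j$ and $\E_j$ for probability and expectation conditioned on $j\in U(t)$. Define the \emph{extra load}
\[
\xi=H_j(t)-x_jt~,
\]
which is nonnegative by Property~\ref{p:rate}. For $0\le s\le t$, define
\[
p(s)=\E_j\big[1-e^{-(s-\xi)^+}\big]\le1-e^{-s}~,
\]
where $a^+=\max\{a,0\}$.

\begin{lemma}[Exchange Lemma]
\label{lem:exchange}
For every $k\ne j$ and $0\le s\le t$, we have $\Pr_j[k\notin U(s)]\ge x_k\,p(s)$.
\end{lemma}

\begin{proof}
Let $W=Z_j-x_jt$. Fix all capacities except $Z_j$ and $Z_k$, and write $\xi(z)$ for the extra load when $Z_k=z$. Conditioned on $j\in U(t)$, the pair $(Z_k,W)$ has density proportional to $e^{-z-w}$ on the region
\[
\Omega=\{(z,w):z>0,\ w>\xi(z)\}\subseteq(0,\infty)^2~.
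\]
By Lemma~\ref{lem:lipschitz}, the function $z+\xi(z)$ is non-decreasing. This has two consequences.

First, if $(z,w)\in\Omega$ and $w<z$, then $\xi(w)\le\xi(z)+z-w<z$, and so $(w,z)\in\Omega$. Swapping the coordinates thus maps $\Omega\cap\{w\le s<z\}$ into $\Omega\cap\{z\le s<w\}$, and it preserves the density. Second, the marginal density of $Z_k$ is proportional to $e^{-z-\xi(z)}$, which is non-increasing. Averaging over the other capacities, these two facts give respectively
\[
\Pr_j[Z_k\le s]\ge\Pr_j[W\le s]~,\qquad \Pr_j[Z_k\le x_ks]\ge x_k\Pr_j[Z_k\le s]~.
\]
By Eqn.~\eqref{eqn:memoryless}, $W$ is $\xi$ plus an independent exponential variable, so $\Pr_j[W\le s]=p(s)$. Finally, $Z_k\le x_ks$ implies $k\notin U(s)$ by Property~\ref{p:rate}.
\end{proof}

\paragraph{Bounding the Extra Load.}
A competitor $k$ with $x_k<1$ may be matched slowly. We account for this using
\[
\sigma_i=\sum_k\rho_{ik}(1-x_k)~,\qquad d_j=\sum_ix_{ij}\sigma_i~.
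\]

\begin{lemma}
\label{lem:extra}
$\displaystyle \E_j\,\xi\ge\frac{t^2}{4+2t}-\frac{\theta(t)}2\Big(t(1-x_j)+(e^t-1)d_j\Big)$.
\end{lemma}

\begin{proof}
Fix $s\le t$ and write $p=p(s)$. Lemma~\ref{lem:exchange} and $\sum_{k\ne j}\rho_{ik}\le1-\rho_{ij}$ give
\[
\E_j\,\rho_i(U(s))\le\rho_{ij}+\sum_{k\ne j}\rho_{ik}(1-px_k)\le1-p+p\rho_{ij}+p\sigma_i~.
\]
By Property~\ref{p:rate} and Jensen's inequality,
\[
\E_j\,r_j(U(s))\ge\sum_i\frac{x_{ij}}{1-p+p\rho_{ij}+p\sigma_i}
\ge\sum_i\frac{x_{ij}}{1-p+p\rho_{ij}}-\frac{p}{(1-p)^2}\,d_j~.
\]
Lemma~\ref{lem:jensen}, with the nonnegative convex function $f(\rho)=\frac{\rho}{1-p}-\frac{\rho}{1-p+p\rho}$, shows that
\[
\sum_i\frac{x_{ij}}{1-p+p\rho_{ij}}\ge F(p)-\frac{1-x_j}{1-p}~,
\qquad\text{where}\quad F(p)=\int_0^1\frac{d\rho}{1-p+p\rho}=\frac{-\ln(1-p)}p~.
\]
Subtracting $x_j$ and using $p\le1-e^{-s}$, we get
\[
\E_j\,r_j(U(s))-x_j\ge F(p(s))-1-(e^s-1)(1-x_j)-e^s(e^s-1)d_j~.
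\]
Integrate over $s\in[0,t]$. Since $e^t-1-t\le\frac t2(e^t-1)$, this yields
\begin{equation}
\label{eqn:extra}
\E_j\,\xi\ge\int_0^t\big(F(p(s))-1\big)\,ds-\frac{e^t-1}2\Big(t(1-x_j)+(e^t-1)d_j\Big)~.
\end{equation}

We next show that the integral is large unless $\E_j\,\xi$ is large. Let
\[
\psi(s)=F(1-e^{-s})=\frac s{1-e^{-s}}=1+\frac s2+\sum_{n\ge1}\frac{2s^2}{s^2+4\pi^2n^2}~,
\]
where the last expression is the standard partial fraction expansion. As $\sum_n\frac{2}{4\pi^2n^2}=\frac1{12}$, for $0\le s\le1$ we have
\begin{equation}
\label{eqn:psi}
\psi(s)\ge1+\frac s2+\frac{3s^2}{40}~,\qquad\psi'(s)\le\frac12+\frac s6~.
\end{equation}
The function $F$ is convex, and its slope at $1-e^{-s}$ is $e^s\psi'(s)$. Moreover, $1-e^{-s}-p(s)=e^{-s}\,\E_j[e^{\min\{s,\xi\}}-1]$. Bounding $F$ by its tangent and exchanging the order of integration gives
\begin{align*}
\int_0^t\big(\psi(s)-F(p(s))\big)\,ds
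&\le\E_j\int_0^t\psi'(s)\big(e^{\min\{s,\xi\}}-1\big)\,ds\\
&=\E_j\int_0^{\min\{t,\xi\}}e^z\big(\psi(t)-\psi(z)\big)\,dz~.
\end{align*}
Write $z=\zeta t$ with $0\le\zeta\le1$. By Eqn.~\eqref{eqn:psi}, $t\le1$, and $e^\zeta(1-\zeta)\le1-\zeta^2/2$, the last integrand is at most
\[
e^z(t-z)\frac{6+t+z}{12}\le\frac t{12}\Big(1-\frac{\zeta^2}2\Big)(7+\zeta)
\le\frac t{12}\Big(7+\zeta-\frac72\zeta^2\Big)\le\frac{3t}5~.
\]
So the integral in Eqn.~\eqref{eqn:extra} is at least $\frac{t^2}4+\frac{t^3}{40}-\frac{3t}5\E_j\,\xi$, and therefore
\[
\Big(1+\frac{3t}5\Big)\E_j\,\xi\ge\frac{t^2}4\Big(1+\frac t{10}\Big)-\frac{e^t-1}2\Big(t(1-x_j)+(e^t-1)d_j\Big)~.
\]
The lemma follows on dividing by $1+\frac{3t}5$, because $(1+\frac t{10})(1+\frac t2)\ge1+\frac{3t}5$ and
\[
e^t-1\le t+(e-2)t^2\le\Big(1+\frac{3t}5\Big)\Big(t+\frac{t^2}6\Big)\le\Big(1+\frac{3t}5\Big)\theta(t)~.\qedhere
\]
\end{proof}

\paragraph{Summing over the Offline Vertices.}
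Let $u_j=\Pr[j\in U(t)]\le e^{-x_jt}$. Since $\xi\ge0$ and $x_j\le1$, we have $\E_j\,y_j(t)\ge x_j(t+\E_j\,\xi)$. Lemma~\ref{lem:extra} then gives
\begin{equation}
\label{eqn:sum}
\E\sum_{j\in U(t)}y_j(t)\ge\theta(t)\Big(\sum_ju_jx_j-\frac12\sum_jt\,u_jx_j(1-x_j)-\frac12\sum_j(e^t-1)u_jx_jd_j\Big)~.
\end{equation}
We claim that each of the last two sums is at most $\sum_j(1-u_j)(1-x_j)$. For the first, $u_j(1+x_jt)\le1$ implies $t\,u_jx_j\le1-u_j$. For the second, note that $u_jx_j\le x_je^{-x_jt}\le e^{-t}$ because $x_j,t\le1$. Also, $\sum_jd_j\le\sum_i\lambda_i\sigma_i=\sum_kx_k(1-x_k)$. The second sum is thus at most
\[
\sum_k(1-e^{-t})x_k(1-x_k)\le\sum_k(1-e^{-x_kt})(1-x_k)\le\sum_k(1-u_k)(1-x_k)~.
\]
Hence the parenthesis in Eqn.~\eqref{eqn:sum} is at least
\[
\sum_j\big(u_jx_j-(1-u_j)(1-x_j)\big)=\sum_j\big(x_j-(1-u_j)\big)=X-A(t)~.
\]
This proves Lemma~\ref{lem:main}. \qed

\section{Limits of Sampling With Fixed Weights}

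This section allows \swor{} to use arbitrary weights $x_{ij}\ge0$, chosen with full knowledge of the instance.

\begin{theorem}
\label{thm:hard}
There are an instance and a constant $\eta>0$ such that, for every choice of nonnegative weights, \swor{} has $A(1)\le(\Gamma^*-\eta)\cdot\opt$ on this instance.
\end{theorem}

We take two truncated copies of the hard instance of~\cite{CGPV}, give one slightly more arrivals than the other, and connect them by types of degree two. To reach $\Gamma^*$, an algorithm must use the connecting types to keep the copies level. This forces it to favor the poorer copy more and more over time, faster than fixed weights can.

\subsection{The Instance}

Let $K$ be a large integer. All asymptotic notation refers to $K\to\infty$, and is uniform in time and in the weights. For $0\le u\le1$, define
\[
\varphi(u)=u(1-\ln u)=\sum_{d\ge2}\frac{1-(1-u)^d}{d(d-1)}~,\qquad
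R(u)=\sum_{d>K}\frac{(1-u)^d}{d(d-1)}\le\frac1K~.
\]
Note that $\varphi''\le-1$, and that $\bar u(t)=e^{1-e^t}$ solves $\bar u'=-\varphi(\bar u)$. We have $\bar u(1)=1-\Gamma^*\in(0.1793,0.1794)$. Set
\[
v=0.094~,\qquad c=R(v)~,\qquad\gamma=c/v^2~,\qquad n=\lceil c^{-9}\rceil~.
\]
Since $c\ge0.906^{K+1}/(K(K+1))$ and $0.906^2>0.8207$,
\begin{equation}
\label{eqn:tail}
R(u)\le0.8207^K=o(c^2)\qquad\text{for } u\ge0.1793~.
\end{equation}

The offline vertices form two sets $V_1,V_2$ of size $n$. The online types, whose total rate is $2n$, are as follows.
\begin{itemize}
\item For $a\in\{1,2\}$ and $2\le d\le K$, each tuple in $V_a^d$ is a type adjacent to its entries. These $n^d$ types have equal rates, summing to $n(\frac12-\gamma)$ if $d=2$ and to $\frac n{d(d-1)}$ otherwise.
\item One type of rate $n(\frac1K+c)$ is adjacent to all of $V_1$, and one of rate $n(\frac1K-c)$ to all of $V_2$.
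\item Each pair $(j,k)\in V_1\times V_2$ is a \emph{connecting} type of rate $2\gamma/n$, adjacent to $j$ and $k$.
\end{itemize}
If $S$ contains a $u_a$ fraction of $V_a$ for $a=1,2$, then summing the rates gives
\begin{equation}
\label{eqn:coverage}
\frac{\Lambda(S)}n=\varphi(u_1)+\varphi(u_2)+\gamma(u_1-u_2)^2
+\big(R(u_1)+c\big)\mathbf 1_{u_1>0}+\big(R(u_2)-c\big)\mathbf 1_{u_2>0}~.
\end{equation}

\begin{lemma}
\label{lem:opt}
This instance has $\opt\ge2n-4\sqrt n$.
\end{lemma}

\begin{proof}
We first check that $\Lambda(S)/n\ge\varphi(u_1)+\varphi(u_2)$. By Eqn.~\eqref{eqn:coverage}, only the case $u_1=0<u_2$ needs an argument. There, $R(u_2)\ge c$ if $u_2\le v$, and $\gamma u_2^2\ge c$ otherwise.

Let $G_a(z)$ be the fraction of $V_a$ whose capacity exceeds $z$. Since $\varphi(u)=\int_0^\infty\min\{u,e^{-z}\}\,dz$,
\[
\frac1n\sum_{j\in S\cap V_a}Z_j\le\int_0^\infty\min\{u_a,G_a(z)\}\,dz\le\varphi(u_a)+\int_0^\infty|G_a(z)-e^{-z}|\,dz~.
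\]
The last integral does not depend on $S$, and its expectation is at most $\int_0^\infty\sqrt{e^{-z}/n}\,dz=2/\sqrt n$. Now apply Lemma~\ref{lem:duality}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

We show that the theorem holds with $\eta=c^3$ for all large $K$. Suppose instead that for infinitely many $K$, some weights achieve $A(1)>(\Gamma^*-c^3)\cdot\opt$.

\paragraph{Choosing a Typical Run.}
Let $\pi_{jk}$ be the probability that the connecting type $(j,k)$ chooses $j$ when both of its neighbors are unmatched. It does not change during the run. Apart from greediness, this is the only property of the algorithm that we use. Let $U_a=U(t)\cap V_a$ and define
\[
u_a=\frac{|U_a|}n~,\qquad m=\frac{u_1+u_2}2~,\qquad\delta=u_2-u_1~,\qquad
B=\frac1{n^2}\sum_{j\in U_1,\,k\in U_2}\pi_{jk}~.
\]
Let $f_1,f_2,f_B$ be the expected rates of decrease of $u_1,u_2,B$ in the current state. Whenever the respective $u_a$ is positive,
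\begin{equation}
\label{eqn:drift}
\begin{aligned}
f_1&=\varphi(u_1)+R(u_1)+c-\gamma(2u_1-u_1^2)+2\gamma\big(u_1(1-u_2)+B\big)~,\\
f_2&=\varphi(u_2)+R(u_2)-c-\gamma(2u_2-u_2^2)+2\gamma\big(u_2-B\big)~.
\end{aligned}
\end{equation}
Each of $u_1,u_2,B$ makes jumps of size at most $1/n$, at rate at most $2n$. Its change up to time $t$ therefore equals minus the integral of its rate of decrease, plus a martingale of second moment at most $2/n$. By Doob's inequality, all three martingales stay within $\pm c^3$ with probability at least $1-6c^3$.

Our assumption and Lemma~\ref{lem:opt} give $\E\,m(1)\le\bar u(1)+O(c^3)$. So for each $K$ we can fix a run in which the martingales stay within $\pm c^3$ and $m(1)\le\bar u(1)+O(c^3)$. The rest of the proof concerns these runs.

Since $f_a=\varphi(u_a)+o(1)$ and $\varphi$ is Lipschitz on $[0.1,1]$, Gr\"onwall's inequality shows that $u_1,u_2\to\bar u$ uniformly on $[0,1]$. In particular, Eqn.~\eqref{eqn:tail} applies throughout the run when $K$ is large. Also, $B$ is within $c^3$ of a $2$-Lipschitz function. Passing to a subsequence, we may assume that $B$ converges uniformly to a continuous function $b$.

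\paragraph{The Two Copies Must Stay Level.}
For large $K$ we have $\gamma\le\frac18$. By Eqn.~\eqref{eqn:coverage} and $\varphi''\le-1$,
\[
\frac{f_1+f_2}2\le\varphi(m)-\frac{\delta^2}{16}+o(c^2)
\le\varphi(\bar u)+\varphi'(\bar u)(m-\bar u)-\frac{\delta^2}{16}+o(c^2)~.
\]
Let $\tilde m(t)=1-\frac12\int_0^t(f_1+f_2)$, so that $|\tilde m-m|\le c^3$. Then
\[
(\tilde m-\bar u)'\ge-\varphi'(\bar u)(\tilde m-\bar u)+\frac{\delta^2}{16}-o(c^2)~.
\]
As $0\le\varphi'(\bar u)\le2$, integration gives $\tilde m(1)-\bar u(1)\ge\frac{e^{-2}}{16}\int_0^1\delta^2-o(c^2)$. The left-hand side is at most $O(c^3)$. Hence $\int_0^1\delta^2=o(c^2)$, and so $\int_0^1|\delta|=o(c)$.

Next, Eqn.~\eqref{eqn:drift} and $c=\gamma v^2$ give
\[
f_1-f_2=2\gamma\big(v^2+2B-u_1u_2\big)+O(|\delta|)+o(c)~.
\]
Integrating this and dividing by $2\gamma=\Theta(c)$, we obtain
\[
\frac{\delta(t)}{2\gamma}=\int_0^t\big(v^2+2b-\bar u^2\big)\,ds+o(1)~.
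\]
The left-hand side tends to zero in $L^1[0,1]$. So the integral vanishes for all $t$, which means that
\begin{equation}
\label{eqn:needed}
b=\frac{\bar u^2-v^2}2~,\qquad -b'=\bar u\,\varphi(\bar u)~.
\end{equation}

\paragraph{Fixed Weights Cannot Keep Up.}
By the definition of $B$,
\[
f_B=\frac1{n^2}\sum_{j\in U_1,\,k\in U_2}\pi_{jk}(r_j+r_k)~.
\]
For $j\in U_1$, let $\pi_j=\frac1n\sum_{k\in U_2}\pi_{jk}\in[0,u_2]$, and let $S_z=\{j\in U_1:\pi_j>z\}$. Then $\int_0^{u_2}\frac{|S_z|}n\,dz=B$. By Eqn.~\eqref{eqn:coverage} and the concavity of $\varphi$,
\[
\frac1n\sum_{j\in U_1}\pi_jr_j\le\int_0^{u_2}\frac{\Lambda(S_z)}n\,dz
\le\int_0^{u_2}\varphi\Big(\frac{|S_z|}n\Big)dz+o(1)\le u_2\,\varphi\Big(\frac B{u_2}\Big)+o(1)~.
\]
Symmetrically, the terms with $r_k$ contribute at most $u_1\varphi(B/u_1)+o(1)$. Integrating over any time interval and taking the limit gives $-b'\le2\bar u\,\varphi(b/\bar u)$. Both sides are continuous, so this holds at $t=1$.

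Let $\beta=b(1)/\bar u(1)^2$. Since $1-\ln\bar u(1)=e$, comparison with Eqn.~\eqref{eqn:needed} yields
\[
e\le2\beta(e-\ln\beta)~.
\]
However, $\beta=\frac12(1-v^2/\bar u(1)^2)$ lies in $(0,0.363)$. The right-hand side is increasing on this interval, so it is at most $0.726\cdot(e+1.014)<2.71<e$. This contradiction proves the theorem. \qed

\section{Discussion}

The competitive ratio of \swor{} lies between $0.79$ and a constant strictly below $1-e^{1-e}$, whether it uses the Natural LP or the best weights for each instance. We have not determined the exact value in either case, and we do not expect $0.79$ to be tight. The Exchange Lemma credits a competitor $k$ only with its initial rate $x_k$, and it lets every competitor be responsible for the whole extra load of $j$.

Theorems~\ref{thm:greedy} and~\ref{thm:hard} also say something about how much adaptivity the optimal ratio requires. Fixed weights are not enough, while one counter per offline vertex gets arbitrarily close. Weights that depend on time but not on the history, such as those of \textsc{Poisson OCS}, lie in between. Our hard instance does not rule them out.

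\appendix
\section{Proof of Lemma~\ref{lem:duality}}
\label{app:duality}

The identity is due to~\cite{DFM}, and another proof appears in~\cite{Xu}. As in~\cite{DFM}, we compare two deficiency functions. Let $N(S)$ be the number of arrivals adjacent to $S$, and let
\[
g_1(S)=|S|-N(S)~,\qquad g_2(S)=\sum_{j\in S}Z_j-\Lambda(S)~,\qquad D_a=\E\max_Sg_a(S)~.
\]
The deficiency form of Hall's theorem says that $D_1=|J|-\opt$. Each $g_a$ is supermodular, so it has a smallest maximizer $S_a$. We prove by induction on $|J|$ that $D_1=D_2$ and that $S_1,S_2$ have the same law. The case $J=\emptyset$ is trivial.

By supermodularity, $S_a=S$ if and only if $g_a(T)<g_a(S)$ for all $T\subsetneq S$ and $g_a(T)\le g_a(S)$ for all $T\supseteq S$. The first event says that $S$ is the smallest maximizer in the instance formed by $S$ and its adjacent types. The second says that $\emptyset$ is the smallest maximizer in the instance formed by the remaining vertices and types. The two events are independent. By induction, $\Pr[S_1=S]=\Pr[S_2=S]$ for all $S\notin\{\emptyset,J\}$. Let $\Delta=\Pr[S_1=J]-\Pr[S_2=J]$.

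Deleting an offline vertex $j$ lowers $D_a$ by $\Pr[j\in S_a]$. For $a=1$, the maximum drops by one if $j\in S_1$ and is unchanged otherwise. For $a=2$, it drops by $(Z_j-\tau)^+$ for some $\tau\ge0$ that is independent of $Z_j$, and $j\in S_2$ exactly when $Z_j>\tau$. Given $\tau$, both the expected drop and this probability equal $e^{-\tau}$. By induction, it follows that $D_1-D_2=\Delta$.

Finally, multiply all arrival rates by $\mu\ge0$, keeping $\Lambda$ for the unscaled rates. Then $\frac{d}{d\mu}D_a=-\E\,\Lambda(S_a)$. For $a=1$, this holds because an additional arrival lowers the maximum by one exactly when it is adjacent to $S_1$. For $a=2$, it holds because the maximizer is almost surely unique. Hence $\frac d{d\mu}\Delta=-\Lambda(J)\Delta$. Since $\Delta=0$ at $\mu=0$, we have $\Delta=0$ for all $\mu$, which completes the induction. \qed

\end{document}
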